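\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\sap}{\sigma_{\mathrm{ap}}}
\newcommand{\pt}{\mathbin{\widehat\otimes}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Lower bounds for commuting operators and pseudoconvexity}
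\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a commuting $n$-tuple of bounded operators on a Banach space. For $n=1$, Read showed that $T$ has an extension whose spectrum is the approximate point spectrum of $T$. For $n\ge2$ this is false, although M\"uller showed that any one point outside the joint approximate point spectrum can be removed from the spectrum. We prove that every pseudoconvex open set which is disjoint from the joint approximate point spectrum can be removed by a single extension. Among bounded open sets, only the pseudoconvex ones have this property for all $T$. There is a corresponding theorem for $q$-complete sets, and it shows that every $n$-tuple has an extension whose spectrum lies in the S{\l}odkowski spectrum $\sigma_{\pi,n-1}(T)$. The commutant of $T$ extends isometrically, and we give versions for commutative Banach algebras, Hilbert spaces and commuting $C_0$-semigroups.
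\end{abstract}

\maketitle

\section{Introduction}

Let $T=(T_1,\dots,T_n)$ be commuting bounded operators on a Banach space $X$, let $\la\in\C^n$, and suppose that for some $c>0$
\begin{equation}\label{lower}
\sum_{j=1}^n\|(\la_j-T_j)x\|\ge c\|x\|\qquad(x\in X).
\end{equation}
The points where no such bound holds form the joint approximate point spectrum $\sap(T)$. They belong to the spectrum of every extension of $T$ to a larger space, and it is natural to ask which sets of other points can be removed by an extension. The question goes back to the work of Arens \cite{Are58,Are60} on commutative Banach algebras. For a single point it was answered by Arens when $n=1$, and by M\"uller \cite{Mu82} in general.

\begin{theorem}\label{muller}
Let $a_1,\dots,a_n$ be elements of a commutative unital Banach algebra $\mathcal A$ such that $\sum_j\|a_jx\|\ge\|x\|$ for all $x\in\mathcal A$. Then $\sum_ja_jb_j=1$ for some elements $b_j$ of a commutative Banach algebra which contains $\mathcal A$ isometrically as a unital subalgebra.
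\end{theorem}

Countably many ideals of this kind can be removed together \cite{Mu84}, but Bollob\'as \cite{Bol} showed that uncountable families may not be removable. For one operator Read \cite{Rea84,Rea88} proved that all the eligible points can nevertheless be removed at once (see also \cite{Mu88}, and \cite{Rea87} for Hilbert spaces).

\begin{theorem}\label{read}
Every bounded operator $U$ on a Banach space has a bounded extension $V$ on a larger Banach space with $\sigma(V)=\sap(U)$.
\end{theorem}

Batty and Geyer \cite{BG} carried this over to generators of $C_0$-semigroups, by exploiting the fact that the commutant of $U$ can also be extended. Extensions of one operator with bounds on its inverse are studied in \cite{BM,BG}, and a recent application is in \cite{HK}.

Theorem \ref{read} does not hold for tuples. Read \cite{Rea88} found two elements of a commutative Banach algebra whose spectra cannot be reduced to their approximate point spectra in the same extension. As far as we know, the positive results for $n\ge2$ have been confined to countable sets of points, with neighbourhoods which cannot be prescribed, and to sets obtained by applying Theorem \ref{read} to one function of the tuple.

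In this paper we show that the missing condition is pseudoconvexity. \emph{If $\Omega\subseteq\C^n$ is a pseudoconvex open set and \eqref{lower} holds at each of its points, then $T$ has an extension whose spectrum is disjoint from $\Omega$} (Theorem \ref{main}). Conversely, a bounded open set which has this property for every $T$ is pseudoconvex (Corollary \ref{iff}). Every open subset of $\C$ is pseudoconvex, and so is every ball in $\C^n$, so the result contains both Theorem \ref{muller} and Theorem \ref{read}. The spectrum is removed in the strong sense, relative to a commutative algebra of operators, and the commutant of $T$ extends isometrically. We do not obtain explicit bounds for the new inverses.

Less convexity is needed when more of the Koszul complex of $\la-T$ is exact. Theorem \ref{main} applies to $q$-complete sets on which the complex is exact at its first $q$ places, and this geometric condition is again necessary for bounded domains with $C^2$ boundary. Since all open subsets of $\C^n$ are $n$-complete, we obtain a form of Read's theorem which holds for every commuting tuple (Corollary \ref{all}).

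Theorem \ref{muller} cannot simply be applied at one point after another, because each extension may create new approximate eigenvalues in $\Omega$. We avoid this by working with complexes of Banach spaces in place of $X^*$. In Section \ref{s3} we describe an operation on complexes which deals with one point and does not enlarge the spectrum. In Section \ref{s4} we use the $\db$-equation to produce complexes to which it can be applied repeatedly. The extension is constructed in Section \ref{s5}, and the converse is proved in Section \ref{s6}. Section \ref{s7} treats Hilbert spaces and semigroups.

\section{Preliminaries}

All Banach spaces are complex, and $Y\supseteq X$ means that $X$ is a closed subspace of $Y$ with the same norm. We write $\{T\}'$ for the algebra of operators in $\B(X)$ which commute with each $T_j$, and $\Delta(\la,r)$ for the closed polydisc with centre $\la$ and radius $r$. The set $\N$ contains $0$, and $\one_j\in\N^n$ is the $j$th unit vector. If $S_1,\dots,S_n$ belong to a commutative unital Banach algebra $\cC$, then $\sigma_\cC(S)$ is the set of $\la$ for which $\sum_j(\la_j-S_j)V_j=1$ has no solution in $\cC$.

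A \emph{module} is a Banach space with a commuting $n$-tuple of bounded operators, which we denote by $U$. Module maps are bounded linear maps which intertwine these tuples. We regard $X^*$ as a module with $U=T^*$. A \emph{complex} $G$ consists of Banach spaces $G_p$, zero for all sufficiently negative $p$, and bounded maps $d:G_p\to G_{p-1}$ with $d^2=0$. Its cycles are $Z_p(G)$, and $H_p(G)=Z_p(G)/dG_{p+1}$, where no closure is taken. We call $G$ \emph{connective} if $H_p(G)=0$ for $p<0$. A single space is regarded as a complex in degree $0$, and finite direct sums have the maximum norm.

The \emph{fibre} $F(\tau)$ of a chain map $\tau:G\to G'$ is given by
\[
F(\tau)_p=G_p\oplus G'_{p+1},\qquad d(y,y')=(dy,\tau y-dy').
\]
There is a long exact sequence
\begin{equation}\label{les}
\cdots\to H_{p+1}(G')\to H_p(F(\tau))\to H_p(G)\xrightarrow{\ \tau\ }H_p(G')\to\cdots.
\end{equation}

Let $\Lambda$ be the exterior algebra on generators $e_1,\dots,e_n$ of degree $1$. For commuting chain maps $a_1,\dots,a_n$ on $G$, the Koszul complex $K(a;G)$ is $\Lambda\otimes G$, with differential determined by the differential of $G$, the rule $de_j=a_j$ and the graded Leibniz rule. For a complex of modules we put
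\[
\sigma(G)=\{\la\in\C^n:K(\la-U;G)\text{ is not exact}\}.
\]
For $0\le k\le n$, the \emph{S{\l}odkowski spectrum} $\sigma_{\pi,k}(T)$ is the set of $\la$ such that $H_p(K(\la-T^*;X^*))\ne0$ for some $p\le k$. By duality this agrees with the definition in \cite{Slo}. These sets are compact and satisfy the polynomial spectral mapping theorem. Moreover $\sigma_{\pi,0}(T)=\sap(T)$, and $\sigma_{\pi,n}(T)$ is the Taylor spectrum $\sigma(T)$ \cite{Tay}. If $\cC$ is a commutative algebra of operators containing $T$, then $\sigma(T)\subseteq\sigma_\cC(T)$.

The following facts are standard in multivariable spectral theory (compare \cite{Slo,EP}).

\begin{proposition}\label{nak}
Let $\tau:N'\to N$ be a module map and $G$ a complex of modules.
\begin{enumerate}[\rm(a)]
\item If $N=\tau N'+\sum_j(\la_j-U_j)N$ for every $\la\in\C^n$, then $\tau$ is surjective.
\item If $G$ is exact in degrees $p<a$, then so is $K(\la-U;G)$, and
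\[
H_a(K(\la-U;G))=H_a(G)\Big/\sum_j(\la_j-U_j)H_a(G).
\]
\item If $K(\la-U;G)$ is exact in degrees $p\le a$ for every $\la\in\C^n$, then so is $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a): If $\tau$ is not surjective, then $\tau^*$ is not bounded below. The map induced by $\tau^*$ on $\ell_\infty(N^*)/c_0(N^*)$ then has a non-zero kernel, which is closed and invariant under the tuple induced by $U^*$. A commuting tuple on a non-zero Banach space has a joint approximate eigenvalue \cite{SZ}. Hence there are $\la$ and unit vectors $\xi_k\in N^*$ with $\tau^*\xi_k\to0$ and $(\la_j-U_j^*)\xi_k\to0$ for all $j$. This contradicts the hypothesis.

(b): The Koszul complex is obtained from $G$ by taking $n$ mapping cones in succession, and we apply their long exact sequences.

(c): Use induction on $p$, applying (b) and then (a) to $d:G_{p+1}\to Z_p(G)$.
\end{proof}

Let $(G^k)$ be a sequence of complexes whose differentials and module operators are bounded in each degree, uniformly in $k$. We write $\prod_kG^k$ for their $\ell_\infty$-direct sum. By the open mapping theorem, it is exact in degree $p$ if and only if there is a constant $C$ such that every $y\in Z_p(G^k)$ equals $dv$ with $\|v\|\le C\|y\|$, for all $k$. Similarly, $\ell_\infty(W,G)$ is exact in the same degrees as $G$, for any non-empty set $W$.

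We say that a complex \emph{splits below $a$} if there are bounded maps $h$ of degree $1$ such that $I-dh-hd$ vanishes in degrees $p<a$. When $a=\infty$ we say that it \emph{splits}. A sequence of complexes splits \emph{uniformly} below $a$ if the maps $h$ are uniformly bounded in each degree. We shall use two elementary facts.
\begin{enumerate}[(S1)]
\item A complex of $\ell_1$-spaces, or of Hilbert spaces, which is exact in degrees $p<a$ splits below $a$. Indeed one defines $h$ on $G_p$ recursively, by lifting $I-hd:G_p\to Z_p(G)$ through $d$. For a sequence of Hilbert complexes whose product is exact in those degrees, the splitting is uniform.
\item If $A$ splits below $a$ and $A'$ splits below $a'$, then the projective tensor product $A\pt A'$ splits below $a+a'$, and uniformity is preserved. Indeed the tensor product of the two chain maps $I-dh-hd$ is homotopic to the identity, and it vanishes in degrees below $a+a'$.
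\end{enumerate}

An open set $\Omega\subseteq\C^n$ is \emph{$q$-complete} if there is a smooth $\psi:\Omega\to\R$ such that every set $\{\psi\le c\}$ is compact and the complex Hessian of $\psi$ has at least $n-q+1$ positive eigenvalues at each point. The $1$-complete sets are the pseudoconvex sets \cite[Section 2.6]{Ho90}, and every open set is $n$-complete \cite{GW}. We need the following form of the $L^2$-estimates of Andreotti and Vesentini \cite{AV}.

\begin{proposition}\label{L2}
Let $\Omega$ and $\psi$ be as above, and $D=\{\psi<c\}$. There exist a Hermitian metric on $D$ which dominates the Euclidean metric, and a smooth function $\phi_0\ge0$ on $D$, with the following property. If $\theta:\R\to\R$ is smooth, convex and non-decreasing, and $j\ge q$, then every $\db$-closed $(n,j)$-form $f\in L^2(D,e^{-\phi_0-\theta\circ\psi})$ equals $\db u$ for some $u$ with $\|u\|\le\|f\|$.
\end{proposition}

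\begin{proof}
By \cite[Lemma IX.3.1]{Dem} there is a metric for which the eigenvalues $\gamma_1\le\dots\le\gamma_n$ of $i\partial\db\psi$ satisfy $\gamma_1+\dots+\gamma_q>0$. After multiplication by a positive function, it is complete on $D$ and dominates the Euclidean metric. For a complete metric, the asserted solvability holds for a weight $e^{-\phi}$ whenever the zero-order term in the Bochner--Kodaira inequality is at least $1$ on $(n,j)$-forms \cite[Theorem VIII.4.5]{Dem}. That term is the sum of a curvature term and a torsion term which is independent of $\phi$. If $\phi=\kappa\circ\psi$ with $\kappa$ convex and non-decreasing, the curvature term is at least $(\kappa'\circ\psi)(\gamma_1+\dots+\gamma_q)$ for $j\ge q$. So we may take $\phi_0=\kappa_0\circ\psi$, where $\kappa_0'$ increases sufficiently fast on $(-\infty,c)$.
\end{proof}

\section{Lower bounds at one point}\label{s3}

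We begin with a dual form of Theorem \ref{muller}. We include a short proof, in which blocks of doubling length are used as in \cite{BM}.

\begin{lemma}\label{sym}
Let $a_1,\dots,a_n$ be commuting bounded operators on a Banach space $N$ with $N=\sum_ja_jN$. There exists $M\ge1$ such that for each $y\in N$ there is a function $g:\N^n\to N$ with
\[
g(0)=y,\qquad g(\al)=\sum_ja_jg(\al+\one_j),\qquad\|g(\al)\|\le M^{|\al|}\|y\|.
\]
\end{lemma}

\begin{proof}
Let $\cF_k$ be the space of $N$-valued functions on $\{\al\in\N^n:|\al|=k\}$, with the supremum norm; it is zero for $k<0$. Put $(\tau_jg)(\al)=g(\al+\one_j)$ and $(s_jg)(\al)=g(\al-\one_j)$, the latter being $0$ when $\al_j=0$. Let
\[
\Gamma=\sum_ja_j\tau_j,\qquad\Gamma_j=\Gamma-a_j\tau_j.
\]
Then $\tau_js_j=I$, and $\Gamma_j$ commutes with $s_j$ and $\tau_j$. We claim that there exists $C\ge1$ such that, for $k\ge1$, each $g\in\cF_k$ equals $\Gamma^kh$ for some $h\in\cF_{2k}$ with $\|h\|\le C^k\|g\|$.

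Take $\kappa\ge1$ such that each $y\in N$ equals $\sum_ja_jy_j$ with $\sum_j\|y_j\|\le\kappa\|y\|$. Apply this $2nk$ times. Every monomial of degree $2nk$ is divisible by some $a_j^{2k}$, so $g=\sum_ja_j^{2k}g_j$ with $g_j\in\cF_k$ and $\|g_j\|\le C_0^k\|g\|$, for a constant $C_0$. Let
\[
h=\sum_{j=1}^n\sum_{l=0}^k\binom{-k}{l}a_j^{k-l}s_j^{k+l}\Gamma_j^lg_j.
\]
The binomial coefficients have modulus at most $4^k$, so $\|h\|\le C^k\|g\|$ for a suitable $C$. Expanding $\Gamma^k=(a_j\tau_j+\Gamma_j)^k$ in the $j$th summand gives
\[
\Gamma^kh=\sum_{j=1}^n\sum_{i,l=0}^k\binom ki\binom{-k}la_j^{2k-i-l}s_j^{i+l}\Gamma_j^{i+l}g_j.
\]
The terms with $i+l>k$ are zero, since $g_j\in\cF_k$. For $1\le p\le k$, the terms with $i+l=p$ cancel by Vandermonde's identity. Hence $\Gamma^kh=\sum_ja_j^{2k}g_j=g$, as claimed.

Now choose $h_0\in\cF_1$ with $\Gamma h_0=y$ and $\|h_0\|\le\kappa\|y\|$. The claim provides $h_m\in\cF_{2^m}$ with $\Gamma^{2^m}h_{m+1}=h_m$ and $\|h_m\|\le\kappa C^{2^m}\|y\|$. For $|\al|=l$, put $g(\al)=(\Gamma^{2^m-l}h_m)(\al)$, which is the same for all $m$ with $2^m\ge l$. When $l\ge1$ we may take $2^m<2l$, and this gives the required bound.
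\end{proof}

From now on $T$ is fixed. Take $R>\max_j\|T_j\|$, and let $\cP$ be the Banach algebra of power series $p=\sum_\beta c_\beta z^\beta$ with $\|p\|:=\sum_\beta|c_\beta|R^{|\beta|}<\infty$. It is a module under multiplication by $z_1,\dots,z_n$, and it acts contractively on every module with $\|U_j\|\le R$.

Let $W$ be the set of finite words in the letters $1,\dots,n$, including the empty word $\varnothing$. Given $\la\in\C^n$, $r>0$ and a module $N$, define $\Phi=\Phi_{\la,r}$ on $\ell_\infty(W,N)$ by
\[
(\Phi f)(t)=f(t)-r^{-1}\sum_j(\la_j-U_j)f(tj)\qquad(t\in W).
\]
The equation $\Phi f=0$ is a non-commutative version of the equation in Lemma \ref{sym}. The next lemma converts its solutions into commutative ones by a formula which is independent of $f$.

\begin{lemma}\label{univ}
Given $\la$ and $r$, there exist $M\ge1$ and $p_{\al,t}\in\cP$ $(\al\in\N^n,\ t\in W)$ with the following properties:
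\begin{enumerate}[\rm(a)]
\item $p_{0,\varnothing}=1$, $p_{0,t}=0$ for $t\ne\varnothing$, and $\sum_t\|p_{\al,t}\|\le M^{|\al|}$.
\item If $f\in\ell_\infty(W,X^*)$ and $\Phi f=0$, then $g(\al):=\sum_tp_{\al,t}(T^*)f(t)$ satisfies $g(\al)=\sum_j(\la_j-T_j^*)g(\al+\one_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the elements of $\ell_1(W,\cP)$ as $\sum_tp_t[t]$, and let $a_j=\la_j-z_j$. Let $N$ be the quotient by the closed $\cP$-submodule generated by the elements $[t]-r^{-1}\sum_ja_j[tj]$. In $N$ we have
\[
\sum_tp_t[t]=\sum_ja_j\Big(r^{-1}\sum_tp_t[tj]\Big),
\]
so Lemma \ref{sym} applies to the class of $[\varnothing]$. Let $\sum_tp_{\al,t}[t]$ be representatives of the values of the resulting function. After increasing $M$, they can be chosen to satisfy (a). If $\Phi f=0$, then $\sum_tp_t[t]\mapsto\sum_tp_t(T^*)f(t)$ induces a module map $N\to X^*$, and (b) follows.
\end{proof}

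For a complex of modules $G$, let $G^\Phi$ be the fibre of $\Phi:\ell_\infty(W,G)\to\ell_\infty(W,G)$. Evaluation of the first component at $\varnothing$ is a chain map $G^\Phi\to G$.

\begin{proposition}\label{tree}
Let $G$ be a connective complex of modules such that $\sigma(G)\cap\Delta(\la,r)=\emptyset$, and let $\Phi=\Phi_{\la,r}$. Then $G^\Phi$ is connective, $\sigma(G^\Phi)\subseteq\sigma(G)$, and evaluation at $\varnothing$ maps $Z_0(G^\Phi)$ onto $Z_0(G)$.
\end{proposition}

\begin{proof}
The complex $K(\mu-U;G^\Phi)$ is isomorphic to the fibre of an endomorphism of $\ell_\infty(W,K(\mu-U;G))$. So it is exact when $\mu\notin\sigma(G)$.

Let $Z=Z_0(G)$ and $N=Z\oplus\ell_\infty(W,Z)$, and define
\[
\tau:\ell_\infty(W,Z)\oplus\ell_\infty(W,G_1)\to N,\qquad\tau(f,f')=(f(\varnothing),\Phi f-df').
\]
We shall show that $\tau$ is surjective. The statement about $Z_0(G^\Phi)$ follows at once from this. It also follows that $\Phi$ is surjective on $H_0(\ell_\infty(W,G))$, so $G^\Phi$ is connective by \eqref{les}.

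By Proposition \ref{nak}(a), it suffices to show that each $(y,g)\in N$ lies in the range of $\tau$ modulo $\sum_j(\mu_j-U_j)N$, for every $\mu\in\C^n$.

Suppose that $\mu\in\Delta(\la,r)$. By subtracting an element of the range of $\tau$, we may assume that $y=0$. Proposition \ref{nak}(b) gives $Z=dG_1+\sum_j(\mu_j-U_j)Z$. By the open mapping theorem the values of $g$ can be decomposed in this way with uniform bounds, which is what is required.

Otherwise $|\la_j-\mu_j|>r$ for some $j$. Define $f$ recursively by
\[
f(\varnothing)=y,\qquad f(tj)=\frac r{\la_j-\mu_j}\big(f(t)-g(t)\big),\qquad f(tl)=0\quad(l\ne j).
\]
Then $f$ is bounded, and $\tau(f,0)-(y,g)\in(\mu_j-U_j)N$.
\end{proof}

\section{Lower bounds on open sets}\label{s4}

In this section $\Omega$ is a $q$-complete open set with exhaustion function $\psi$, and
\[
\Omega\cap\sigma_{\pi,q-1}(T)=\emptyset.
\]
We construct connective complexes which map onto $X^*$ and whose spectra avoid large parts of $\Omega$. The combination of the Koszul and Dolbeault complexes is classical \cite{Ho67,EP}, and we use the calculus of forms in \cite{And}.

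Fix $c'<c$, and put $D'=\{\psi<c'\}$ and $D=\{\psi<c\}$. Take the metric and the function $\phi_0$ of Proposition \ref{L2}, and a smooth convex $\theta\ge0$ which vanishes precisely on $(-\infty,c']$. For $k\in\N$, let $\cL^k$ be the Hilbert complex whose term of degree $-j$ consists of the $(n,j)$-forms $f$ such that $f$ and $\db f$ belong to $L^2(D,e^{-\phi_0-k\theta\circ\psi})$. It has the graph norm and the differential $\db$. Since $\theta\circ\psi$ is bounded on $D$, these complexes differ only by equivalent norms.

We denote the coordinates by $\zeta$, and we suppress the factor $d\zeta_1\wedge\dots\wedge d\zeta_n$. The constant function $1$ then belongs to $\cL^k_0$, with norm bounded in $k$. Since the metric dominates the Euclidean one, multiplication by a form which is smooth on $\C^n$, or near $\overline D$, is bounded on $\cL^k$, uniformly in $k$.

Let $\cD^k(\la)=K(\zeta-\la;\cL^k)$, and let $\iota:\C\to\cD^k(\la)$ be the inclusion of the constants. We let the $e_j$ anticommute with the $d\bar\zeta_l$. The differential of $\cD^k(\la)$ is then the odd derivation $\nabla$ with $\nabla e_j=\zeta_j-\la_j$ which acts as $\db$ on forms. On $\C^n\setminus\{\la\}$, put
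\begin{equation}\label{u}
b=\sum_j\frac{\overline{\zeta_j-\la_j}}{|\zeta-\la|^2}\,e_j,\qquad u=b\,(1+\db b)^{-1}=\sum_{l=0}^{n-1}b\,(-\db b)^l.
\end{equation}
Since $\nabla b=1+\db b$, we have $\nabla u=1$.

\begin{lemma}\label{scalar}
For each $\la\in\C^n$ the following hold, uniformly in $k$:
\begin{enumerate}[\rm(a)]
\item $\cD^k(\la)$ splits below $1-q$.
\item If $\la\notin\overline D$, then $\cD^k(\la)$ splits.
\item If $\la\in D'$, then the fibre of $\iota:\C\to\cD^k(\la)$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): By Proposition \ref{L2}, $\prod_k\cL^k$ is exact in degrees $p\le-q$. Now apply Proposition \ref{nak}(b) and (S1).

(b): Multiplication by $u$ is the required homotopy.

(c): Let $Q$ be an open polydisc with centre $\la$ and closure in $D'$. On $Q$ our norms are independent of $k$ and equivalent to the unweighted Euclidean norms. The $L^2$-Dolbeault complex of $Q$ has homology only in degree $0$ \cite[Section 4.4]{Ho90}, where it is the Bergman space of $Q$. That space is a Hilbert tensor product of Bergman spaces of discs, and on the $j$th factor $\zeta_j-\la_j$ is injective with range complemented by the constants. Hence the homology of $\nabla$ on $Q$ is one-dimensional and is spanned by $1$.

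In particular, no non-zero constant is a boundary in $\cD^k(\la)$. So the cycles of the fibre are the pairs $(0,y)$ with $\nabla y=0$. For such $y$, the open mapping theorem gives
\[
y=\gamma+\nabla s\ \text{ on }Q,\qquad|\gamma|+\|s\|\le C\|y\|,
\]
where $\gamma$ is a constant, which is $0$ unless $y$ has degree $0$, and $C$ is independent of $k$. Take $\chi\in C_c^\infty(Q)$ equal to $1$ near $\la$, and let $v=(1-\chi)u$ and $\beta=1-\nabla v$. These forms are smooth on $\C^n$, $\nabla\beta=0$, and $\beta$ has compact support in $Q$. Therefore
\[
y-\gamma=\nabla\big(v(y-\gamma)+\beta s\big)\quad\text{on }D.
\]
Thus $(0,y)$ is a boundary in the fibre, with a bound independent of $k$, and (S1) applies.
\end{proof}

Tensor products do not preserve exactness in general, so we replace $X^*$ by a resolution. Any module $N$ with $\|U_j\|\le R$ is the image of $\ell_1(I,\cP)$ under a module map, where $I$ is the unit ball of $N$. The kernel is a module of the same kind. By iteration we obtain an exact sequence of modules
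\[
\cdots\to P_1\to P_0\to X^*\to0
\]
in which each $P_p$ is an $\ell_1$-space. The complexes $K(\la-U;P)$ and $K(\la-T^*;X^*)$ have the same homology. By (S1),
\begin{equation}\label{P}
K(\la-U;P)\ \text{ splits below $q$ if $\la\in\Omega$, and it splits if $\la\notin\sigma(T)$.}
\end{equation}

Let $\cK^k=K(\zeta-U;\cL^k\pt P)$, with $U$ acting on $P$. Let $G^k$ be the fibre of the chain map $P\to\cK^k$, $y\mapsto1\otimes y$. There is a natural chain map $G^k\to P\to X^*$. For $q=1$, the surjectivity in the next result is closely related to Leiterer's theorem on holomorphic solutions for surjective operator functions \cite{Lei}.

\begin{proposition}\label{start}
The complex $\prod_kG^k$ is connective, and its spectrum is contained in $\sigma(T)\setminus D'$. The same is true of each $G^k$, and the natural map $Z_0(G^k)\to X^*$ is surjective.
\end{proposition}

\begin{proof}
The complex $K(\la-U;\cK^k)$ has exterior generators $e_j$ and $e_j'$ with $de_j=\zeta_j-U_j$ and $de_j'=\la_j-U_j$. Replace $e_j$ by $e_j-e_j'$, whose differential is $\zeta_j-\la_j$. This change of basis leaves the $e_j'$ fixed, so it gives isomorphisms
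\begin{align}
K(\la-U;\cK^k)&\cong\cD^k(\la)\pt K(\la-U;P),\label{iso1}\\
K(\la-U;G^k)&\cong F\big(\iota:\C\to\cD^k(\la)\big)\pt K(\la-U;P).\label{iso2}
\end{align}
These maps and their inverses are bounded uniformly in $k$.

If $\la\in\Omega$, then \eqref{iso1} splits uniformly below $(1-q)+q=1$, by Lemma \ref{scalar}(a), \eqref{P} and (S2). If $\la\notin\Omega$, it splits uniformly by Lemma \ref{scalar}(b). Proposition \ref{nak}(c) now shows that $\prod_k\cK^k$ is exact in degrees $p\le0$. So $\prod_kG^k$ is connective, by \eqref{les}. Moreover, for $y\in P_0$ the cycle $1\otimes y$ equals $dv$ for some $v$, and then $(y,v)\in Z_0(G^k)$. This proves the surjectivity.

If $\la\in D'$ or $\la\notin\sigma(T)$, then \eqref{iso2} splits uniformly, by Lemma \ref{scalar}(c) or by \eqref{P}. This proves the statement about the spectrum. Finally, each $G^k$ is a direct summand of the product.
\end{proof}

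We now let $D$ increase to $\Omega$. The approximation in the following proof, by means of a cut-off function and increasing weights, is modelled on H\"ormander's proof of the Oka--Weil theorem \cite[Section 4.3]{Ho90}.

Let $\Delta_i=\Delta(\la^i,r_i)$ $(i\ge1)$ be polydiscs, each contained either in $\Omega$ or in $\C^n\setminus\sigma(T)$. Let $W^\infty$ be the set of sequences $(t^1,t^2,\dots)$ of words which are eventually empty, and identify $W^i$ with those for which $t^l=\varnothing$ when $l>i$. The constant sequence of empty words is also denoted by $\varnothing$. Let $\Phi_i$ be the operator $\Phi_{\la^i,r_i}$ acting in the $i$th variable.

\begin{proposition}\label{global}
There are constants $C_i\ge1$ such that for each $x^*\in X^*$ there exists $f:W^\infty\to X^*$ with
\[
f(\varnothing)=x^*,\qquad\Phi_if=0,\qquad\sup_{t\in W^i}\|f(t)\|\le C_i\|x^*\|\qquad(i\ge1).
\]
\end{proposition}

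\begin{proof}
Choose $c_0<c_1<\cdots$ tending to infinity, so that $D_m:=\{\psi<c_m\}$ contains those of $\Delta_1,\dots,\Delta_{m+1}$ which lie in $\Omega$. For $m\ge1$, let $G^k[m,0]$ be the complex $G^k$ constructed from $D'=D_{m-1}$ and $D=D_{m+1}$. Put
\[
G^k[m,i]=G^k[m,i-1]^{\Phi_i}\qquad(1\le i\le m).
\]
This operation commutes with products. By Propositions \ref{start} and \ref{tree} and induction on $i$, the complex $\prod_kG^k[m,i]$ is connective and its spectrum is contained in $\sigma(T)\setminus D_{m-1}$. Also, evaluation at $\varnothing$ maps $Z_0(G^0[m,i])$ onto $Z_0(G^0[m,i-1])$.

Apply the same $i$ operations to the module $X^*$. The resulting complex has $\ell_\infty(W^i,X^*)$ in degree $0$, and its $0$-cycles are the solutions of $\Phi_1f=\dots=\Phi_if=0$. So the chain map $G^k\to X^*$ induces maps
\[
\pi_i:G^k[m,i]_0\to\ell_\infty(W^i,X^*)
\]
which take cycles to such solutions, and which are bounded uniformly in $k$. Under these maps, evaluation at $\varnothing$ corresponds to restriction from $W^i$ to $W^{i-1}$.

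We claim that, given $m$ and $\ep>0$, there is a constant $C$ such that for each $y\in Z_0(G^0[m,m])$ there exists $y'\in Z_0(G^0[m+1,m])$ with
\begin{equation}\label{runge}
\|\pi_my'-\pi_my\|\le\ep\|y\|,\qquad\|y'\|\le C\|y\|.
\end{equation}
Take $\chi\in C_c^\infty(D_{m+1})$ equal to $1$ near $\{\psi\le c_m\}$. Define a map from $G^0[m,0]$ to $G^k[m+1,0]$, also denoted by $\chi$, which is the identity on the summand $P$ and multiplies forms by $\chi$ on the other summand. It commutes with $U$ and $\zeta$. Hence, up to signs, the only components of $d\chi-\chi d$ are multiplication by $\db\chi$ and the map $y\mapsto(1-\chi)\otimes y$ on $P$.

The function $\theta\circ\psi$ used in $G^k[m+1,0]$ is bounded below by a positive constant on the support of $1-\chi$. The two metrics, and the two weights $e^{-\phi_0}$, are comparable on the support of $\chi$. It follows that the norm of $d\chi-\chi d$ tends to $0$ as $k\to\infty$, in each degree.

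Let $\chi$ act entrywise from $G^0[m,m]$ to $G^k[m+1,m]$. It commutes with every $\Phi_i$, and $\pi_m\chi=\pi_m$. For a $0$-cycle $y$ we therefore have $\|d\chi y\|_k\le\ep_k\|y\|$, where $\ep_k\to0$ and $\|\cdot\|_k$ is the norm of $G^k[m+1,m]$. Since $\prod_kG^k[m+1,m]$ is exact in degree $-1$, there exists $v$ with
\[
dv=d\chi y,\qquad\|v\|_k\le C'\ep_k\|y\|,
\]
where $C'$ is independent of $k$ and $y$. Put $y'=\chi y-v$. For a sufficiently large $k$, independent of $y$, the first inequality in \eqref{runge} holds. The second follows because $\|\cdot\|_k$ is equivalent to $\|\cdot\|_0$. This proves the claim.

Given $x^*$, choose $y_1\in Z_0(G^0[1,1])$ with $(\pi_1y_1)(\varnothing)=x^*$. We apply \eqref{runge} and the surjectivity of $Z_0(G^0[m+1,m+1])\to Z_0(G^0[m+1,m])$ alternately, using the open mapping theorem to control norms. This gives $y_m\in Z_0(G^0[m,m])$ and constants $B_m$, independent of $x^*$, such that $f_m:=\pi_my_m$ satisfies
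\[
\|y_m\|\le B_m\|x^*\|,\qquad\big\|f_{m+1}|_{W^m}-f_m\big\|\le2^{-m-1}\|x^*\|.
\]
The functions $f_m$ converge uniformly on each $W^i$. Their limit $f$ satisfies all the equations $\Phi_if=0$ and bounds of the required form, and $\|f(\varnothing)-x^*\|\le\frac12\|x^*\|$. Repeat the construction for $x^*-f(\varnothing)$, and so on, and sum the resulting series.
\end{proof}

\section{Reducing the spectrum}\label{s5}

We can now prove the main result. The extension is a quotient of a space of power series, as in Arens's construction \cite{Are58}.

\begin{theorem}\label{main}
Let $T$ be a commuting $n$-tuple of bounded operators on a Banach space $X$, and let $\Omega\subseteq\C^n$ be open. Assume that $\Omega$ is pseudoconvex and disjoint from $\sap(T)$, or more generally that $\Omega$ is $q$-complete and disjoint from $\sigma_{\pi,q-1}(T)$, where $1\le q\le n$. Then there exist a Banach space $Y\supseteq X$, a unital isometric homomorphism $\varphi:\{T\}'\to\B(Y)$ and a closed commutative unital subalgebra $\cC$ of $\B(Y)$ with the following properties:
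\begin{enumerate}[\rm(a)]
\item $\varphi(V)$ extends $V$ for each $V\in\{T\}'$, and $\varphi$ is continuous on bounded sets for the strong operator topologies.
\item $\cC$ contains the operators $S_j:=\varphi(T_j)$, and it commutes with the range of $\varphi$.
\item $\sigma(S)\subseteq\sigma_\cC(S)\subseteq\sigma(T)\setminus\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $O=\Omega\cup(\C^n\setminus\sigma(T))$. For each $\la\in O$, choose $r$ so that $\Delta(\la,r)$ is contained in $\Omega$ or in $\C^n\setminus\sigma(T)$, and let $M$ be given by Lemma \ref{univ}. The open polydiscs with centres $\la$ and radii $(2nM)^{-1}$ cover $O$. Choose a countable subcover, and denote the corresponding data by $\la^i$, $r_i$, $M_i$ and $p^i_{\al,t}$. Let $C_i$ be the constants of Proposition \ref{global}.

We now let $\al=(\al^1,\al^2,\dots)$ range over the finitely supported sequences in $\N^n$. The submultiplicative weight
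\[
\omega(\al)=\prod_{i:\,\al^i\ne0}C_iM_i^{|\al^i|}
\]
has $\omega(0)=1$. Given $x^*\in X^*$, take $f$ as in Proposition \ref{global} and define
\[
g(\al)=\sum_{t\in W^m}p^1_{\al^1,t^1}(T^*)\cdots p^m_{\al^m,t^m}(T^*)f(t),
\]
where $\al^i=0$ for $i>m$. By Lemma \ref{univ}(a), the series converges absolutely and is independent of $m$. Taking the least possible $m$ shows that
\begin{equation}\label{g1}
g(0)=x^*,\qquad\|g(\al)\|\le\omega(\al)\|x^*\|.
\end{equation}
Apply Lemma \ref{univ}(b) in the variable $t^i$, with the other words fixed. Since the coefficients commute, we obtain
\begin{equation}\label{g2}
g(\al)=\sum_j(\la^i_j-T_j^*)g(\al+\one^i_j)\qquad(i\ge1),
\end{equation}
where $\one^i_j$ has $\one_j$ in the $i$th place and $0$ elsewhere.

Let $E$ be the Banach space of series $\sum_\al x_\al w^\al$ in commuting variables $w^i_j$, with $x_\al\in X$ and norm $\sum_\al\omega(\al)\|x_\al\|$. The algebra $\{T\}'$ acts on the coefficients. Multiplication by $w^i_j$ is a bounded operator, and its $k$th power has norm at most $C_iM_i^k$. Let $J$ be the closed span of the ranges of the operators
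\[
I-\sum_j(\la^i_j-T_j)w^i_j\qquad(i\ge1),
\]
and let $Y=E/J$. By \eqref{g1} and \eqref{g2}, the functional
\begin{equation}\label{functional}
\sum_\al x_\al w^\al\mapsto\sum_\al\langle x_\al,g(\al)\rangle
\end{equation}
has norm at most $\|x^*\|$, vanishes on $J$, and agrees with $x^*$ on the constant series. Since $x^*$ is arbitrary, the contraction $x\mapsto xw^0+J$ is an isometry. We use it to identify $X$ with a subspace of $Y$.

The space $J$ is invariant under $\{T\}'$ and under each $w^i_j$. Let $\varphi(V)$ and $V^i_j$ be the induced operators on $Y$. Then $\varphi$ is a unital contractive homomorphism, and it is isometric because $\varphi(V)$ extends $V$. The continuity in (a) follows from the density of the finite series. Let $\cC$ be the closed unital algebra generated by all the $S_j$ and $V^i_j$. Then $\cC$ is commutative and (b) holds.

Let $\mu\in O$, and choose $i$ such that $|\mu_j-\la^i_j|<(2nM_i)^{-1}$ for all $j$. By the definition of $J$,
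\begin{equation}\label{final}
\sum_j(\mu_j-S_j)V^i_j=I+\sum_j(\mu_j-\la^i_j)V^i_j.
\end{equation}
Each $V^i_j$ has spectral radius at most $M_i$, so the last sum has spectral radius less than $1$. Thus \eqref{final} is invertible in $\cC$, and $\mu\notin\sigma_\cC(S)$.
\end{proof}

Taking $q=n$ and $\Omega=\C^n\setminus\sigma_{\pi,n-1}(T)$ gives a result with no hypothesis on $T$. For $n=1$ it is Theorem \ref{read}.

\begin{corollary}\label{all}
Every commuting $n$-tuple $T$ has an extension $S$, belonging to a commutative Banach algebra $\cC$ of operators, such that
\[
\sap(T)\subseteq\sigma(S)\subseteq\sigma_\cC(S)\subseteq\sigma_{\pi,n-1}(T).
\]
\end{corollary}

In particular, the part of the commutant spectrum which lies outside the Taylor spectrum can always be removed by an extension. For Banach algebras we obtain the following.

\begin{corollary}\label{alg}
Let $a_1,\dots,a_n$ belong to a commutative unital Banach algebra $\mathcal A$, and let $\Omega\subseteq\C^n$ be open and pseudoconvex. The following are equivalent:
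\begin{enumerate}[\rm(i)]
\item For each $\la\in\Omega$, $\inf\{\sum_j\|(\la_j-a_j)x\|:x\in\mathcal A,\ \|x\|=1\}>0$.
\item There is a commutative Banach algebra $\mathcal A_1$, containing $\mathcal A$ isometrically as a unital subalgebra, such that $\sigma_{\mathcal A_1}(a)\cap\Omega=\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii): Let $\mathcal A$ act on $X=\mathcal A$ by multiplication, and apply Theorem \ref{main}. Take $\mathcal A_1$ to be the closed algebra generated by $\varphi(\mathcal A)$ and $\cC$.

(ii)$\Rightarrow$(i): Multiply an identity $\sum_j(\la_j-a_j)b_j=1$ by $x$ and take norms.
\end{proof}

For example, under the hypothesis of Theorem \ref{muller} the whole ball $\{\sum_j|\la_j|<1\}$ can be removed. No larger radius is possible, as one sees by taking scalars $a_j$.

There is also a version for tuples of the characterisation of quasi-hyperbolic operators in \cite{BT} and \cite[Section 4]{BG}. The torus $\mathbb T^n$ has a basis of neighbourhoods which are products of annuli, and these are pseudoconvex. So \eqref{lower} holds on $\mathbb T^n$ if and only if $T$ is the restriction of a commuting tuple whose Taylor spectrum does not meet $\mathbb T^n$.

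\section{Sets which cannot be removed}\label{s6}

Here we show that the geometric assumption in Theorem \ref{main} is needed. The obstruction is a form of Hartogs' phenomenon. We detect it with the Bochner--Martinelli kernel, in the way that non-zero cohomology classes are found in \cite{EV}.

\begin{theorem}\label{converse}
Let $\Omega\subseteq\C^n$ be bounded and open, $p\in\partial\Omega$ and $1\le q<n$. Assume that there is a real $C^2$ function $\varrho$ on a neighbourhood of $p$ such that $\varrho(p)=0$, $d\varrho(p)\ne0$, $\{\varrho<0\}\subseteq\Omega$, and the Levi form of $\varrho$ at $p$ is negative definite on a $q$-dimensional subspace of the complex tangent space. Then there is a commuting $n$-tuple $T$ on a Hilbert space such that
\begin{enumerate}[\rm(a)]
\item $\sigma_{\pi,q-1}(T)\cap\Omega=\emptyset$,
\item $\sigma(S)\cap\Omega\ne\emptyset$ for every commuting extension $S$ of $T$ to a Banach space.
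\end{enumerate}
\end{theorem}

\begin{proof}
By the spectral mapping theorem, the statement is invariant under polynomial automorphisms of $\C^n$. Write $\zeta'=(\zeta_2,\dots,\zeta_{q+1})$. Choose affine coordinates in which $p=0$, $\varrho=-\operatorname{Re}\zeta_1+O(|\zeta|^2)$, and the given subspace is the space of $\zeta'$. After subtracting a holomorphic quadratic polynomial in $\zeta'$ from $\zeta_1$, we have $\varrho(0,\zeta',0)\le-c|\zeta'|^2$ for small $\zeta'$, where $c>0$. Since $\varrho$ decreases strictly with $\operatorname{Re}\zeta_1$ near $0$, there exists $\delta>0$ such that
\begin{equation}\label{hartogs}
(t,\zeta',0)\in\Omega\qquad(0\le t\le\delta,\ |\zeta'|\le\delta,\ (t,\zeta')\ne0).
\end{equation}

Take $a$ such that $|\zeta_j|<a$ on $\Omega$ for all $j$. Let $X$ have an orthonormal basis consisting of $v$ and $x_\beta$ $(\beta\in\N^{q+1})$. Put $T_jv=0$ for all $j$, $T_j=0$ for $j>q+1$, and
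\[
T_1x_\beta=\begin{cases}ax_{\beta-\one_1}&\text{if }\beta_1\ge1,\\ av&\text{if }\beta=0,\\0&\text{otherwise,}\end{cases}
\qquad T_jx_\beta=ax_{\beta+\one_j}\quad(2\le j\le q+1).
\]
These operators commute. Let $\la\in\Omega$. On $(X/\C v)^*$, the operators $T_2^*,\dots,T_{q+1}^*$ are $a$ times the backward shifts in separate variables. So the $q$ operators $\la_j-T_j^*$ $(2\le j\le q+1)$ have Koszul homology only in degree $q$. Including the remaining operators creates no homology in lower degrees, as in Proposition \ref{nak}(b). The one-dimensional module $(\C v)^*$ contributes nothing, since $\la\ne0$. This proves (a).

Suppose that $S$ is a commuting extension on $Y\supseteq X$ with $\sigma(S)\cap\Omega=\emptyset$. Choose $y^*\in Y^*$ with $\langle v,y^*\rangle=1$. The Koszul complex of $\zeta-S^*$ is exact at each point of $\Omega$, so it is exact on $C^\infty(\Omega,Y^*)$ (see \cite{Tay} or \cite[Section 2.1]{EP}). Solving successively in each degree, we obtain $\eta=\sum_Ie_I\eta_I$ with $d\eta=y^*$. Here $\eta_I$ is a smooth $Y^*$-valued $(0,|I|-1)$-form on $\Omega$, and $d$ is the sum of the Koszul differential and $\db$.

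Restrict the values of $\eta$ to $X$, pull back to the subspace $\zeta_{q+2}=\dots=\zeta_n=0$, and put $e_j=0$ for $j>q+1$. The equation is preserved, because $\zeta_j-T_j^*$ is then zero for those $j$. Let $\eta'$ and $\eta''$ be the coefficients of $e'=e_2\cdots e_{q+1}$ and $e_1e'$. The coefficient of $e'$ in the equation is
\[
(-1)^q\db\eta'+(\zeta_1-T_1^*)\eta''=0.
\]
The holomorphic function
\[
h(\zeta_1)=v+\sum_{k\ge0}(\zeta_1/a)^{k+1}x_{k\one_1}\qquad(|\zeta_1|<a)
\]
satisfies $T_1h(\zeta_1)=\zeta_1h(\zeta_1)$. Hence the scalar $(0,q-1)$-form $\vartheta=\langle h(\zeta_1),\eta'\rangle$ is $\db$-closed. Consider
\[
\mathcal I(t)=\int_{\zeta_1=t,\ |\zeta'|=\delta}\vartheta\wedge d\zeta_2\wedge\dots\wedge d\zeta_{q+1}\qquad(0\le t\le\delta).
\]
By \eqref{hartogs}, $\mathcal I$ is continuous, and Stokes' theorem gives $\mathcal I(t)=0$ for $t>0$.

Let $\xi$ be obtained from $\langle v,\eta\rangle$ by pulling back to $\zeta_1=0$ and putting $e_1=0$. Its coefficient of $e'$ is the pull-back of $\vartheta$, as $h(0)=v$. Since $T_jv=0$, we have $\nabla\xi=1$ near the sphere $|\zeta'|=\delta$, where $\nabla$ is the operator of Section \ref{s4} for the origin of $\C^q$. With $u$ as in \eqref{u},
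\[
\xi-u=\nabla(u\xi).
\]
So the coefficients of $e'$ in $\xi$ and $u$ differ by a $\db$-exact form. The coefficient in $u$, multiplied by $d\zeta_2\wedge\dots\wedge d\zeta_{q+1}$, is a non-zero constant multiple of the Bochner--Martinelli kernel. Hence $\mathcal I(0)\ne0$, which is a contradiction.
\end{proof}

\begin{corollary}\label{iff}
Let $\Omega\subseteq\C^n$ be bounded and open, and $1\le q\le n$. If $1<q<n$, assume that $\Omega$ is a domain with $C^2$ boundary. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Omega$ is $q$-complete.
\item Every commuting $n$-tuple $T$ with $\sigma_{\pi,q-1}(T)\cap\Omega=\emptyset$ has a commuting extension $S$ with $\sigma(S)\cap\Omega=\emptyset$.
\end{enumerate}
In particular, $\Omega$ is pseudoconvex if and only if it can be removed from the spectrum of every tuple which satisfies lower bounds on $\Omega$.
\end{corollary}

\begin{proof}
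Theorem \ref{main} shows that (i) implies (ii). If (i) fails, then $q<n$, and there exist $p$ and $\varrho$ as in Theorem \ref{converse}. For $q=1$ this is \cite[Theorem 4.1.25]{Ho94}. For $q>1$ it holds because a bounded $C^2$ domain is $q$-complete whenever its Levi form has fewer than $q$ negative eigenvalues at each boundary point \cite{EV,VS}.
\end{proof}

Theorem \ref{converse} applies with $q=n-1$ to a spherical shell, at any point of the inner sphere. So for $n\ge2$ one cannot replace $\sigma_{\pi,n-1}$ by $\sigma_{\pi,n-2}$ in Corollary \ref{all}.

\begin{question}
Let $1<q<n$. Does Theorem \ref{main} remain true if $q$-completeness is replaced by the vanishing of $H^j(\Omega,\mathcal O)$ for all $j\ge q$?
\end{question}

\section{Hilbert spaces and semigroups}\label{s7}

For Hilbert spaces, as in Read's result for one operator \cite{Rea87}, we allow a small increase in norms.

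\begin{theorem}
In Theorem \ref{main}, assume that $X$ is a Hilbert space and let $\ep>0$. Then $Y$ may be taken to be a Hilbert space, if the requirement that $\varphi$ is isometric is replaced by
\[
\|V\|\le\|\varphi(V)\|\le(1+\ep)\|V\|\qquad(V\in\{T\}').
\]
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{main}. Choose $b_i\ge1$ with $\prod_i(1+(4/3)^nb_i^{-2})\le(1+\ep)^2$, and let
\[
\tilde\omega(\al)=\omega(\al)\prod_{i:\,\al^i\ne0}b_i2^{|\al^i|}.
\]
Then $\tilde\omega$ is submultiplicative and $\sum_\al(\omega(\al)/\tilde\omega(\al))^2\le(1+\ep)^2$. Define $E$ using the Hilbert norm $(\sum_\al\tilde\omega(\al)^2\|x_\al\|^2)^{1/2}$, and define $J$, $Y$, $\varphi$ and $\cC$ as before. The operators $V^i_j$ now have spectral radius at most $2M_i$, so \eqref{final} is still invertible.

By the Cauchy--Schwarz inequality, the functional \eqref{functional} has norm at most $(1+\ep)\|x^*\|$. Hence $\|x\|_Y\le\|x\|_X\le(1+\ep)\|x\|_Y$ for $x\in X$. As in \cite[Theorem 4.1]{BM}, let $\Pi$ be the orthogonal projection of $Y$ onto $X$ and give $Y$ the norm $(\|\Pi y\|_X^2+\|y-\Pi y\|_Y^2)^{1/2}$. This Hilbert norm agrees with $\|\cdot\|_X$ on $X$, and it lies between $\|y\|_Y$ and $(1+\ep)\|y\|_Y$. The estimates follow.
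\end{proof}

We end with a version of \cite[Theorem 4.1]{BG} for several generators. The passage through resolvents is the one used there.

\begin{theorem}
Let $A_1,\dots,A_n$ generate commuting $C_0$-semigroups $T_1,\dots,T_n$ on $X$, and let $\Omega\subseteq\C^n$ be open and pseudoconvex. Assume that for each $\la\in\Omega$ there exists $c(\la)>0$ such that
\[
\sum_j\|(\la_j-A_j)x\|\ge c(\la)\|x\|\qquad\big(x\in D(A_1)\cap\dots\cap D(A_n)\big).
\]
Then there exist a Banach space $Y\supseteq X$ and commuting $C_0$-semigroups $S_j$ on $Y$, with generators $B_j$, such that
\begin{enumerate}[\rm(a)]
\item $S_j$ extends $T_j$, and $\|S_j(t)\|=\|T_j(t)\|$ for all $t\ge0$,
\item for each $\la\in\Omega$ there are commuting operators $V_j\in\B(Y)$, which commute with all the semigroups, such that $V_jY\subseteq D(B_j)$ and $\sum_j(\la_j-B_j)V_j=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a real $\mu$ greater than all the growth bounds, and let $R_j=(\mu-A_j)^{-1}$. For $\la\in\Omega$ with every $\la_j\ne\mu$, put $\nu_j=(\mu-\la_j)^{-1}$. These points $\nu$ form a pseudoconvex open set $\Omega'$, since it is a biholomorphic image of $\Omega\cap(\C\setminus\{\mu\})^n$. We have
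\begin{equation}\label{res}
\nu_j-R_j=\nu_j(\la_j-A_j)R_j.
\end{equation}
Suppose that $x_k$ are unit vectors with $(\nu_j-R_j)x_k\to0$ for all $j$. Then $y_k=R_1\cdots R_nx_k$ satisfies $\|y_k\|\to|\nu_1\cdots\nu_n|>0$ and $(\la_j-A_j)y_k\to0$, contrary to the assumption. So Theorem \ref{main} applies to $(R_1,\dots,R_n)$ and $\Omega'$.

Let $S_j(t)=\varphi(T_j(t))$. The continuity of $\varphi$ shows that these are $C_0$-semigroups, and they satisfy (a). Applying $\varphi$ to Riemann sums for the Laplace transform shows that $\varphi(R_j)=(\mu-B_j)^{-1}$. For $\nu\in\Omega'$ there exist $V_j'\in\cC$ with $\sum_j(\nu_j-\varphi(R_j))V_j'=I$. By \eqref{res} for $B_j$, the operators $V_j=\nu_j\varphi(R_j)V_j'$ satisfy (b). Finally, if $\la_j=\mu$ for some $j$, take $V_j=\varphi(R_j)$ and $V_l=0$ for $l\ne j$.
\end{proof}

\end{document}
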